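# Sending Correlated Sources over a Gaussian MAC with Minimum Energy

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how much energy separate senders need in order to convey correlated discrete memoryless sources, without loss, over a Gaussian multiple-access channel of unrestricted bandwidth. This is the Cover–El Gamal–Salehi problem for the wideband Gaussian channel, where source-channel separation is suboptimal.

We give a necessary and sufficient condition for every source law and any number of senders. For two senders, a sequence of finite-dimensional convex programs brackets the energy region with an explicit, exponentially small error. For a doubly symmetric binary source the minimum energy is the value of a linear program with single-letter coefficients. At every nontrivial correlation it lies strictly below the energy of the Cover–El Gamal–Salehi scheme and strictly above the cut-set and maximal-correlation bounds. We also find its asymptotics for weak and for strong correlation.

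## 1 Introduction

We consider senders that each observe one component of a discrete memoryless source and share a Gaussian multiple-access channel (MAC). The receiver must recover every component. Channel uses are free but energy is not, and we ask which energies per source symbol suffice. Correlation helps in two ways: it permits compression, and it lets the signals add coherently. The difficulty is that the usual compression and channel codes destroy the coherence.

We resolve this conflict exactly. In an optimal scheme each sender applies one fixed function to all $k$-tuples of its source symbols, transmits the results, and adds a Slepian–Wolf bin index. The matching converse starts from an idea of Lapidoth and Tinguely [1], who bounded the coherent gain of distributed encoders by Witsenhausen's tensorization of the maximal correlation $\rho$ [2]. We apply that idea one degree at a time. The degree-$d$ parts of two encoders have correlation at most $\rho^d$, so low degrees give the most coherent gain. They also carry the least information per unit of energy, and a convexity argument gives the exact price.

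Lossless transmission of correlated sources over a MAC was posed by Cover, El Gamal and Salehi (CES) [3] and remains open in general. Dueck [4] showed with a specially built example that their sufficient condition is not necessary. Later schemes include hybrid coding [5] and fixed-blocklength inner codes [6], and discrete sources over the Gaussian MAC were studied in [7]. Necessary conditions were obtained from maximal correlation in [1] and by Kang and Ulukus [8]. Lapidoth and Wigger [9] and Güler, Gündüz and Yener [10] obtained others by revealing a variable that makes the sources independent. Jain et al. [11] studied the minimum-energy formulation and gave upper and lower bounds for Gaussian sources. To our knowledge, no matching conditions for general discrete sources were known on the Gaussian MAC, with or without a bandwidth limit.

Several of our tools come from elsewhere. The encoders generalize Sourlas's codes [12], and sparse generator matrices have been used in practical designs to keep codewords correlated [13]. Our analysis of the encoders rests on the tensor-inference theorem of Chen, Mourrat and Xia [14]. The convexity we use is known [14], [16], [17], and the decomposition by degree is a conditional form of that of Efron and Stein [19].

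## 2 Problem Statement

### 2.1 Setup

The source $S=(S_1,\dots,S_L)$ has finite support $\mathcal S$, and $S_i$ has support $\mathcal S_i$. Its IID copies are $S(1),S(2),\dots$, and $S^n=(S(1),\dots,S(n))$. Sender $i$ transmits $X_i=f_i(S_i^n)\in\mathbb R^m$. The receiver guesses $S^n$ from
$$Y=X+Z,\qquad X=X_1+\dots+X_L .$$

Throughout, $Z$ is a fresh, independent standard Gaussian vector of the appropriate dimension. Energy is thus measured in units of the noise variance. Logarithms are natural, and $\operatorname{mmse}(X|V)=\mathsf E\|X-\mathsf E[X|V]\|^2$. Matrices carry the Frobenius inner product and norm.

### 2.2 Achievability of Energy Tuples

**Definition 2.1.** The tuple $\mathbf E=(E_1,\dots,E_L)$ is *achievable at bandwidth ratio* $\kappa\in(0,\infty]$ if, for every $\epsilon>0$ and all large $n$, some code has error probability at most $\epsilon$ and satisfies
$$m\le(\kappa+\epsilon)n,\qquad \mathsf E\|X_i\|^2\le n(E_i+\epsilon)\quad\text{for all } i. \tag{1}$$

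These tuples form a closed set $\mathscr E_\kappa$. We seek the *energy region* $\mathscr E=\mathscr E_\infty$.

### 2.3 Reduction to Equivocation

**Reduction 2.1.** We have $\mathbf E\in\mathscr E_\kappa$ if, and only if, for every $\epsilon>0$ there are encoders of some blocklength $n$ satisfying (1) and $H(S^n|Y)\le n\epsilon$.

*Proof.* Necessity is Fano's inequality. For sufficiency, use the encoders on many successive blocks. By the Slepian–Wolf theorem [20], with a fine quantization of $Y$ as side information, bin indices of $2\epsilon$ nats per source symbol from each sender allow reliable decoding. Each sender conveys its index alone, in $\epsilon$ channel uses per source symbol at power $e^5$. The fewer than $n$ leftover symbols are appended to the indices. The extra energy and bandwidth are $O(\epsilon)$. ∎

### 2.4 The Symmetric Binary Version

Here $L=2$, the $S_i$ are uniform on $\{\pm1\}$, and $\Pr[S_1\ne S_2]=p\in(0,\frac12)$. We write $\rho=1-2p$ and $H=H(S)=\log2+h(p)$, where $h$ is the binary entropy function. The quantity of interest is
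$$E^*=\min\{E:(E,E)\in\mathscr E\}.$$
Source-channel separation requires $E\ge H$.

## 3 Preliminaries: Observing a Source in Gaussian Noise

We first treat a single encoder that sees all of $S$. Let $T$ be a finite-valued random variable jointly distributed with $S$, which serves as memoryless side information at the receiver. We omit $T$ from the notation when it is constant.

### 3.1 Test Channels

A *test channel* is a map $a:\mathcal S\to\mathbb R^{|\mathcal S|}$, with output $V=a(S)+Z$. Only the Gram matrix $K\succeq0$ of the vectors $a(s)$ matters, so maps into any Euclidean space may be used. Define
$$\Lambda(a|T)=H(S|V,T)+\tfrac12\operatorname{mmse}(a(S)|V,T).$$
Let $G_T(K)=H(S|V,T)$. Let $M_T(K)$ be the error covariance matrix of the indicator vector $e_S\in\mathbb R^{|\mathcal S|}$ given $(V,T)$.

**Lemma 3.1** ([14, Sec. 2], [15]–[18]).

i) On $\{K\succeq0\}$ the function $G_T$ is convex and continuously differentiable, with $\nabla G_T=-\frac12M_T$. The matrix $M_T(K)$ is nonincreasing in $K$. Observations with independent noises and Gram matrices $K,K'$ are together equivalent to one with Gram matrix $K+K'$.

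ii) If $U$ is real and finite-valued and $V_t=\sqrt t\,U+Z$, then
$$\tfrac{d}{dt}I(U;V_t|T)=\tfrac12\operatorname{mmse}(U|V_t,T),\qquad \tfrac{d}{dt}\operatorname{mmse}(U|V_t,T)=-\mathsf E[\operatorname{Var}(U|V_t,T)^2].$$

**Corollary 3.1.** For every test channel $a$ and every vector-valued $f$,
$$\Lambda(a|T)\le H(S|f(S)+Z,T)+\tfrac12\operatorname{mmse}(f(S)|V,T). \tag{2}$$

*Proof.* Let $K'$ be the Gram matrix of $f$. Convexity gives $G_T(K')\ge G_T(K)-\frac12\langle K'-K,M_T(K)\rangle$. Moreover $\langle K',M_T(K)\rangle=\operatorname{mmse}(f(S)|V,T)$, and likewise for $K$ and $a$. ∎

### 3.2 Tensor Encoders

For $g:\mathcal S^k\to\mathbb R^r$, the *tensor encoder of order $k$* is
$$g^{[n]}(s^n)=n^{-(k-1)/2}\Big(g\big(s(j_1),\dots,s(j_k)\big)\Big)_{1\le j_1,\dots,j_k\le n}.$$
A fraction $1-O(1/n)$ of the index tuples have distinct entries. The energy per source symbol therefore tends to $\mathsf E\|g(S^k)\|^2$.

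**Proposition 3.1.** If $T$ is a function of $S$, then
$$\varlimsup_{n\to\infty}\frac1nH\big(S^n\,\big|\,g^{[n]}(S^n)+Z,\,T^n\big)\le\sup_a\Big\{\Lambda(a|T)-\tfrac12\operatorname{mmse}\big(g(S^k)\big|V^k,T^k\big)\Big\},$$
where $V^k$ results from applying the test channel to each letter of $S^k$.

*Proof.* See Appendix A.

## 4 Main Results

### 4.1 Necessary and Sufficient Condition

We abbreviate $g_i(S_i^k)$ by $g_i$.

**Theorem 4.1.** For any $L$ and any source law, $\mathbf E\in\mathscr E$ if, and only if, for every $\epsilon>0$ there are $k$, $r$ and maps $g_i:\mathcal S_i^k\to\mathbb R^r$ with $\mathsf E\|g_i\|^2\le E_i+\epsilon$ such that
$$\Lambda(a)\le\tfrac12\operatorname{mmse}(g_1+\dots+g_L|V^k)+\epsilon\quad\text{for every test channel } a. \tag{3}$$

*Proof.* Take encoders with $H(S^n|Y)\le n\epsilon$. Apply (2) to the source $S^n$, the map $f=\sum_i f_i$, and the test channel that applies $a$ to every letter. For any $T$ this gives
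$$n\Lambda(a|T)\le n\epsilon+\tfrac12\operatorname{mmse}(X|V^n,T^n). \tag{4}$$
Thus (3) holds with $k=n$ and $g_i=f_i/\sqrt n$.

Conversely, given (3), let Sender $i$ use $g_i^{[n]}$. The channel adds these signals to form $(\sum_i g_i)^{[n]}$. By Proposition 3.1, $H(S^n|Y)\le2n\epsilon$ for large $n$, and Reduction 2.1 applies. ∎

*Remark 4.1.* The usual genie argument reveals $V^n$ to the receiver and yields (3) with only $H(S|V)$ on the left. Convexity supplies the additional term $\frac12\operatorname{mmse}(a(S)|V)$, with which the condition becomes sufficient.

Condition (3) is linear in the Gram matrix of the vectors $g_i(s_i^k)$, but $k$ is unbounded. For two senders, maximal correlation controls $k$.

### 4.2 Superposition Scheme of Finite Order

Let $L=2$. Let $W$ be the Gács–Körner common part, that is, the finest random variable that is a function of $S_1$ and also of $S_2$. Put
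$$\rho=\max\big\{\mathsf E[u(S_1)v(S_2)]:\ \mathsf E[u|W]=\mathsf E[v|W]=0,\ \ \mathsf Eu^2\le1,\ \mathsf Ev^2\le1\big\}.$$
For constant $W$ this is the maximal correlation. We always have $\rho<1$, since equality would make $u=v$ a nonzero function of $W$.

For $k\ge0$, let $\mathscr R_k$ be the set of $(E_1,E_2)$ for which there are vector-valued maps $g_i$ on $\mathcal S_i^k$ and rates $R_i\ge0$ with $\mathsf E\|g_i\|^2+2R_i\le E_i$ such that, for every test channel $a$,
$$H(S)\le\tfrac12\mathsf E\|g_1+g_2\|^2+R_1+R_2, \tag{5}$$
$$\Lambda(a|W)\le\tfrac12\operatorname{mmse}(g_1+g_2|V^k,W^k)+R_1+R_2, \tag{6}$$
$$\Lambda(a|S_{3-i})\le\tfrac12\operatorname{mmse}(g_i|V^k,S_{3-i}^k)+R_i,\qquad i=1,2. \tag{7}$$
These are linear constraints on $R_1$, $R_2$ and one positive semidefinite matrix of size $|\mathcal S_1|^k+|\mathcal S_2|^k$. For bounded energies these variables range over a compact set. Hence $\mathscr R_k$ is closed and convex.

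**Theorem 4.2.** For every source pair and every $k\ge0$,
$$\mathscr R_k\ \subseteq\ \mathscr E\ \subseteq\ \frac{1}{1+\rho^{k+1}}\,\mathscr R_k .$$

*Proof.* See Appendix B.

*Remark 4.2.* For $k=0$ the inner bound is separation with a common message, and the factor $1+\rho$ is the bound on the coherent gain from [1]. Each further order reduces the guaranteed relative gap by a factor $\rho$.

### 4.3 Binary Sources

For binary sources the condition involves only single-letter quantities. Let $S_1,S_2$ each take two values, relabeled to have mean zero, variance one and correlation $\rho\in[0,1)$. Define the $2\times2$ matrices $c$ and $q$ by
$$c_{ij}=\mathsf E[S_iS_j],\qquad q_{ij}=\mathsf E\big[\mathsf E[S_i|V,T]\,\mathsf E[S_j|V,T]\big].$$

**Theorem 4.3.** We have $(E_1,E_2)\in\mathscr E$ if, and only if, there are $2\times2$ matrices $B_1,B_2,\ldots\succeq0$ and rates $R_i\ge0$ with $\sum_dB_d(i,i)+2R_i=E_i$ such that
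$$\Lambda(a|T)\le\frac12\sum_{d\ge1}\sum_{i,j}B_d(i,j)\big(c_{ij}^d-q_{ij}^d\big)+R_T \tag{8}$$
for every test channel $a$ and for $T$ constant, $T=S_2$ and $T=S_1$. In these three cases $R_T$ is $R_1+R_2$, $R_1$ and $R_2$, respectively.

*Proof.* See Appendix C.

Averaging a solution with its image under exchange of the senders gives:

**Corollary 4.1.** In the symmetric binary version, $E^*$ is the minimum of $\sum_d\alpha_d+2R$ over $R\ge0$ and $\alpha_d\ge|\gamma_d|$ such that, for all $a$,
$$\Lambda(a)\le\sum_{d\ge1}\Big[\alpha_d\Big(1-\frac{q_{11}^d+q_{22}^d}{2}\Big)+\gamma_d\big(\rho^d-q_{12}^d\big)\Big]+2R, \tag{9}$$
$$\Lambda(a|S_2)\le\frac12\sum_{d\ge1}\alpha_d\big(1-q_{11}^d\big)+R. \tag{10}$$
The matrix $q$ is computed with $T$ constant in (9) and with $T=S_2$ in (10).

### 4.4 Comparison with Earlier Bounds

We stay with the symmetric binary version. Let $E_{\rm low}$ be the least $E$ for which some $\tau\in[0,\rho]$ satisfies
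$$H\le E(1+\tau),\qquad 2h(p)\le E(1-\tau^2),\qquad 2h\Big(\frac{1-\sqrt\rho}{2}\Big)\le E(1-\tau). \tag{11}$$
The first two are the cut-set conditions with the input correlation limited to $\rho$, as in [1], [8], [11]. The third comes from revealing Wyner's common variable, as in [9], [10].

Let $E_{\rm CES}$ be the infimum of $\max_i\mathsf E\|X_i\|^2$ subject to
$$H\le I(X_1,X_2;Y|Q). \tag{12}$$
Here $Q$ is a time-sharing variable, and the inputs, of any dimension, are drawn from one source letter according to $P(x_1|s_1,Q)P(x_2|s_2,Q)$. Condition (12) is one of the CES conditions. Lossless single-letter hybrid coding [5] also requires it: its auxiliary pair $U$ satisfies $I(S;U|Q)\le I(U;Y|Q)$, and $H=I(S;U|Q)+I(S;Y|U,Q)$.

**Theorem 4.4.** For every $p\in(0,\frac12)$, with $x=\rho/(1+\rho)$,
$$E_{\rm low}<E^*\le H-\frac{x^2}{2}<H-\frac12\Big(\log\frac1{1-x}-x\Big)\le E_{\rm CES}.$$

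*Proof.* See Appendix D.

**Theorem 4.5.** The minimum energy satisfies
$$E^*=2\log2-\rho^2+O(\rho^3)\quad\text{as }\rho\to0,\qquad E^*=\tfrac12\log2+(1+o(1))\,h(p)\quad\text{as }p\to0 .$$

*Proof.* See Appendix E.

At weak correlation the saving over independent sources is thus $\rho^2$ to leading order. Separation saves $\rho^2/2$, and the CES scheme saves at most $3\rho^2/4$. As $p\to0$, $E^*$ tends to the full-cooperation value $\frac12\log2$, whereas $\liminf E_{\rm CES}\ge\frac12\log2+\frac14$.

### 4.5 Finite Bandwidth

Since $\mathscr E_\kappa\subseteq\mathscr E$, our converses hold at every bandwidth. They are tight up to a relative error of the order of the SNR per channel use.

**Theorem 4.6.** Let $L$ be arbitrary and $\sigma=(\sum_i\sqrt{E_i})^2/\kappa\in(0,\frac16)$. If $(1-6\sigma)\mathbf E\in\mathscr E$, then $\mathbf E\in\mathscr E_\kappa$.

*Proof.* See Appendix F.

In particular, for every $p\in(0,\frac12)$ the CES scheme is suboptimal at all sufficiently large finite bandwidth ratios.

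## 5 Summary

For lossless transmission of correlated sources over the wideband Gaussian MAC we obtained:

- The energy region for every source law and any number of senders (Theorem 4.1).
- For two senders, convex inner and outer bounds within a factor $1+\rho^{k+1}$ of each other (Theorem 4.2), and a description by single-letter quantities for binary sources (Theorem 4.3).
- For the symmetric binary source, strict gaps to the CES scheme and to the conditions (11), and the asymptotics at both extremes of correlation (Theorems 4.4 and 4.5).

At a fixed finite bandwidth the region is determined only to the accuracy of Theorem 4.6.

## Appendix A: Proof of Proposition 3.1

Let $C$ be the diagonal matrix of source probabilities. Let $\Gamma\succeq0$ be the Gram matrix of the vectors $g(s^k)$, and put $\xi(q)=\langle\Gamma,q^{\otimes k}\rangle$ for $|\mathcal S|\times|\mathcal S|$ matrices $q$. The polynomial $\xi$ is nondecreasing on $\{q\succeq0\}$.

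The second-moment matrix of $\mathsf E[e_S|V,T]$ is $C-M_T(K)$. By independence of the letters,
$$\operatorname{mmse}(g(S^k)|V^k,T^k)=\xi(C)-\xi(C-M_T(K)). \tag{13}$$

Let $Y=g^{[n]}(S^n)+Z$, and let $V_0$ be the output of a test channel with Gram matrix $K_0$. Let $nF_n$ be the relative entropy of the law of $(Y,V_0^n)$ with respect to pure noise. Let $\psi(K)$ be the same relative entropy for one output of a test channel with Gram matrix $K$.

**Theorem A.1** (Chen, Mourrat and Xia [14, Theorem 1.1]).
$$\lim_{n\to\infty}F_n=\sup_{q\succeq0}\,\inf_{K\succeq0}\Big\{\psi(K)+\tfrac12\langle q,K_0-K\rangle+\tfrac12\xi(q)\Big\}.$$

This is their theorem with rows $e_{S(j)}$, $t=\frac12$ and $h=K_0/2$. As noted there, its smoothness and concentration hypotheses hold for IID bounded rows.

Each of these relative entropies equals half the signal energy minus the mutual information. Thus $\psi(K)=\frac12\langle K,C\rangle-H(S)+G(K)$, and the theorem reads
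$$\lim_{n\to\infty}\frac1nH(S^n|Y,V_0^n)=\sup_{q\succeq0}\,\inf_{K\succeq0}\Big\{G(K)+\tfrac12\langle K-K_0,C-q\rangle-\tfrac12\big(\xi(C)-\xi(q)\big)\Big\}.$$

Take $V_0=\beta e_T+Z$, so that $H(S^n|Y,T^n)\le H(S^n|Y,V_0^n)$. Restrict the infimum to matrices $K_0+K$ with $K\succeq0$, and use $G(K_0+K)\le H(T|V_0)+G_T(K)$. As $\beta\to\infty$ we have $H(T|V_0)\to0$, and therefore
$$\varlimsup_{n\to\infty}\frac1nH(S^n|Y,T^n)\le\sup_{q\succeq0}\Big\{J(C-q)-\tfrac12\big(\xi(C)-\xi(q)\big)\Big\}, \tag{14}$$
where $J(M)=\inf_{K\succeq0}\{G_T(K)+\frac12\langle K,M\rangle\}$.

Fix $q\succeq0$ and put $M=C-q$. We may assume $M\succeq0$, since otherwise $J(M)=-\infty$. For $\delta>0$ let $K_\delta\succeq0$ minimize
$$G_T(K)+\tfrac12\langle K,M\rangle+\tfrac\delta4\|K\|^2,$$
and let $a_\delta$ be a test channel with this Gram matrix. Comparison with $K=0$ gives $\delta\|K_\delta\|^2\le4H(S)$, so $\delta K_\delta\to0$ as $\delta\to0$. The optimality conditions are
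$$M-M_T(K_\delta)+\delta K_\delta\succeq0,\qquad \langle K_\delta,\,M-M_T(K_\delta)+\delta K_\delta\rangle=0 .$$

The second gives $\langle K_\delta,M\rangle\le\langle K_\delta,M_T(K_\delta)\rangle$, and hence $J(M)\le\Lambda(a_\delta|T)$. The first gives $q\preceq C-M_T(K_\delta)+\delta K_\delta$, and hence $\xi(q)\le\xi(C-M_T(K_\delta))+o(1)$. By (13), the term in braces in (14) is at most
$$\Lambda(a_\delta|T)-\tfrac12\operatorname{mmse}(g(S^k)|V^k,T^k)+o(1),$$
with $V$ the output of $a_\delta$. Letting $\delta\to0$ completes the proof. ∎

## Appendix B: Proof of Theorem 4.2

### B.1 Coding Scheme

Since $\mathscr R_0\subseteq\mathscr R_1$, assume $k\ge1$. Let $g_i,R_i$ satisfy (5)–(7). Fix $\delta>0$ and put $R_i'=R_i+\delta$, $U_i=g_i^{[n]}(S_i^n)$ and $Y_0=U_1+U_2+Z$. By Proposition 3.1 we can fix $n$ so large that
$$H(S^n|Y_0,W^n)<n(R_1'+R_2'),\qquad H(S^n|Y_0,S_{3-i}^n)<nR_i', \tag{15}$$
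$$\mathsf E\|U_i\|^2\le n(\mathsf E\|g_i\|^2+\delta),\qquad \mathsf E\|U_1+U_2\|^2+2n(R_1'+R_2')>2nH(S). \tag{16}$$

**Encoding.** Take $N=\ell n$ source symbols, with $\ell\to\infty$. Sender $i$ forms a vector $\varphi_i$ with two parts. In coordinates shared by the senders it places the $\ell$ successive signals $U_i$. In coordinates of its own it places a Slepian–Wolf bin index of rate $R_i'$, using orthogonal signals of energy $2N(R_i'+\delta)$.

One copy of all these coordinates is reserved for each possible value of $W^N$. Both senders transmit in the copy indexed by the actual $W^N$ and are silent elsewhere. The energy per symbol is at most $E_i+5\delta$.

**Decoding $W^N$.** Let $\varphi=\varphi_1+\varphi_2$. By (16), $\|\varphi\|^2/N$ converges in probability to some $\theta>2H(S)$. Choose $2H(S)<2\theta_0<\theta_1<\theta_2<\theta$. Let $\mathcal T$ be the set of source sequences of probability at least $e^{-N\theta_0}$ with $\|\varphi\|^2\ge N\theta_2$. Then $\Pr[S^N\in\mathcal T]\to1$ and $|\mathcal T|\le e^{N\theta_0}$.

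For each sequence in $\mathcal T$, the receiver tests whether the component of $Y$ along its noiseless signal exceeds $\sqrt{N\theta_1}$. The true sequence passes with probability tending to one. A sequence with a different common part has a signal orthogonal to the transmitted one, so it passes with probability at most $e^{-N\theta_1/2}$. By the union bound, $W^N$ is recovered reliably.

**Decoding $S^N$.** In the correct copy, the receiver decodes both indices reliably, because each has rate below half its energy. It also has the $\ell$ IID outputs $Y_0$. By (15) and the Slepian–Wolf theorem it recovers $S^N$. Letting $\delta\to0$ gives $\mathscr R_k\subseteq\mathscr E$.

### B.2 Converse

Take encoders satisfying (1) and $H(S^n|Y)\le n\epsilon$. Let $P$ denote conditional expectation given $W$, acting on functions of one letter. For $A\subseteq\{1,\dots,n\}$, obtain $X_{i,A}$ from $X_i$ by applying $I-P$ in the coordinates in $A$ and $P$ in the others. Then $X_i=\sum_AX_{i,A}$, and $X_{i,A}$ depends only on $(S_i(j))_{j\in A}$ and $(W(j))_{j\notin A}$. Put $X_A=X_{1,A}+X_{2,A}$. We use three statements.

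**A)** The energies $\mathsf E\|X_i\|^2$ and $\mathsf E\|X\|^2$ are the sums of the energies of their components. If $T$ determines $W$, then also
$$\operatorname{mmse}(X|V^n,T^n)=\sum_A\operatorname{mmse}(X_A|V^n,T^n).$$

To see this, let $u$ satisfy $Pu=0$ and let $v$ be a function of $W$. Then $\mathsf E\big[\mathsf E[u|V,T]\,\mathsf E[v|V,T]\big]=\mathsf E[uv]=0$. Expand components with indices $A\ne A'$ into products of one-letter functions. Any coordinate in the symmetric difference of $A$ and $A'$ carries such a pair $u,v$. So the components are orthogonal, and so are their conditional expectations.

**B)** We have $\mathsf E\|X_A\|^2\le(1+\rho^{|A|})\big(\mathsf E\|X_{1,A}\|^2+\mathsf E\|X_{2,A}\|^2\big)$.

This is Witsenhausen's argument [2]. The bilinear form $\mathsf E\langle X_{1,A},X_{2,A}\rangle$ is a tensor product of one-letter forms. These have norm at most $\rho$ in $A$ and norm one outside $A$, and norms multiply under tensor products.

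**C)** There are maps $g_i$ on $\mathcal S_i^k$ such that, for every $a$ and every $T$ determining $W$,
$$n\operatorname{mmse}(g_1+g_2|V^k,T^k)=\sum_{|A|\le k}\operatorname{mmse}(X_A|V^n,T^n),$$
and such that the analogous identities hold for $\mathsf E\|g_i\|^2$ and $\mathsf E\|g_1+g_2\|^2$.

Give $g_i$ one block of coordinates for each $A$ with $|A|\le k$ and each value $w$ of $(W(j))_{j\notin A}$. In that block place $\sqrt{\Pr[w]/n}\,X_{i,A}$, evaluated with $w$ outside $A$ and with the first $|A|$ arguments of $g_i$ inside $A$. The identities follow by conditioning on $w$, since the letters are independent.

Now put $e_i=\frac1n\sum_{|A|>k}\mathsf E\|X_{i,A}\|^2$ and $R_i=\frac12(1+\rho^{k+1})e_i+\epsilon$. In (4), expand the right side by A), use C) for $|A|\le k$, and bound each remaining mmse by an energy.

- For $T=W$, Statement B) gives (6).
- For $T=S_{3-i}$, only $X_{i,A}$ contributes, which gives (7).
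- The same expansion of $nH(S)-n\epsilon\le I(S^n;Y)\le\frac12\mathsf E\|X\|^2$ gives (5).

Finally, $\mathsf E\|g_i\|^2+2R_i\le(1+\rho^{k+1})(E_i+\epsilon)+2\epsilon$. Since $\mathscr R_k$ is closed, $(1+\rho^{k+1})\mathbf E\in\mathscr R_k$. ∎

## Appendix C: Proof of Theorem 4.3

Let $\Phi_d=\frac12\sum_{i,j}B_d(i,j)(c_{ij}^d-q_{ij}^d)$. Entrywise powers of $q$ are positive semidefinite, so
$$\Phi_d\le\tfrac12(1+\rho^d)\operatorname{tr}B_d . \tag{17}$$
If $T$ determines $S_2$, then $q_{22}=1$ and $q_{12}=\rho$, so
$$\Phi_d=\tfrac12B_d(1,1)(1-q_{11}^d)\le\tfrac12B_d(1,1). \tag{18}$$
The same holds with the senders exchanged. Define
$$R_i^{(k)}=\tfrac12(1+\rho^{k+1})\Big(E_i-\sum_{d\le k}B_d(i,i)\Big).$$

**Necessity.** Here $W$ is constant and $X_{i,A}=x_{i,A}\prod_{j\in A}S_i(j)$ for fixed vectors $x_{i,A}$. Put $B_d(i,j)=\frac1n\sum_{|A|=d}\langle x_{i,A},x_{j,A}\rangle$. By Statement A), inequality (4) reads $\Lambda(a|T)\le\epsilon+\sum_d\Phi_d$.

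Let $\epsilon\to0$ along a subsequence of codes for which every $B_d$ converges. Bound the terms with $d>k$ by (17) or (18) before passing to the limit. The limiting matrices then satisfy (8) with the sum truncated at $k$ and with rates $R_i^{(k)}$. Letting $k\to\infty$ gives (8).

*Remark C.1.* The same matrices satisfy (8) with $R_T=R_i$ for every $T$ that determines $S_{3-i}$.

**Sufficiency.** Choose vectors $b_{1,d},b_{2,d}$ with Gram matrix $B_d$, and let $g_i=(b_{i,d}\,S_i(1)\cdots S_i(d))_{d\le k}$. By (8), (17) and (18), these maps and the rates $R_i^{(k)}$ satisfy (6) and (7). Condition (5) is (6) at $a=0$. Thus $(1+\rho^{k+1})\mathbf E\in\mathscr R_k\subseteq\mathscr E$ for every $k$, and $\mathscr E$ is closed. ∎

## Appendix D: Proof of Theorem 4.4

We begin with two bounds on $\Lambda$.

**Lemma D.1.** Let $q_0$ be the value of $q_{11}$ at $a=0$. Then $\Lambda(a|T)\le H(S|T)-\frac14(q_{11}-q_0)^2$.

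*Proof.* Conditional variances of $S_1$ are at most one. Lemma 3.1 ii) therefore gives $I(S_1;\sqrt tS_1+Z|T)\ge\frac t2(1-q_0)-\frac{t^2}4$. Apply (2) with $f=\sqrt t\,s_1$ and $t=q_{11}-q_0\ge0$. ∎

**Lemma D.2.** For constant $T$, $\ \Lambda(a)\le H-\|q\|^2/(4(1+\rho)^2)$.

*Proof.* Regard $S$ as a vector in $\mathbb R^2$. For a $2\times2$ matrix $K\succeq0$, let $Q(K)$ be the matrix $q$ of the test channel $K^{1/2}S+Z$. We first show that
$$Q(\lambda I)\preceq(1+\rho)^2\lambda I. \tag{19}$$

Put $U_\pm=(S_1\pm S_2)/2$ and $\pi_\pm=(1\pm\rho)/2$. The observation is equivalent to the pair $y_\pm=2\lambda U_\pm+\sqrt{2\lambda}\,Z_\pm$, and
$$m_\pm:=\mathsf E[U_\pm|y_+,y_-]=\frac{\pi_\pm\sinh y_\pm}{\pi_+\cosh y_++\pi_-\cosh y_-}.$$
So $m_\pm$ has the sign of $y_\pm$. Since $\pi_-\le\pi_+$ and $\pi_+\ge\frac12$,
$$|m_\pm|\le\frac{\pi_+\sinh|y_\pm|}{1+\pi_+(\cosh y_\pm-1)}\le2\pi_+\tanh\frac{|y_\pm|}2\le\pi_+|y_\pm|.$$
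Hence $\mathsf Em_\pm^2\le\pi_+\mathsf E[m_\pm y_\pm]=\pi_+\mathsf E[U_\pm y_\pm]\le2\lambda\pi_+^2$. By symmetry $\mathsf E[m_+m_-]=0$, so the eigenvalues of $Q(\lambda I)$ are $2\mathsf Em_\pm^2$. This proves (19).

Let $\psi(K)=\frac12\langle K,c\rangle-I(S;K^{1/2}S+Z)$, so that $\nabla\psi=\frac12Q$. For $\nu>(1+\rho)^2$, the function $\psi(K)-\frac\nu4\|K\|^2$ attains its maximum over $K\succeq0$. At a maximizer, $\nu K-Q(K)$ is positive semidefinite and orthogonal to $K$, so $(\nu K-Q(K))K=0$.

If $K$ had largest eigenvalue $\lambda>0$, then $Q(K)$ would have the eigenvalue $\nu\lambda$. This contradicts $Q(K)\preceq Q(\lambda I)$ and (19). The maximizer is therefore $K=0$, and $\psi(K)\le\frac14(1+\rho)^2\|K\|^2$ for all $K\succeq0$.

By (2), $\Lambda(a)\le H+\psi(K)-\frac12\langle K,q\rangle$. Take $K=q/(1+\rho)^2$. ∎

### D.1 Upper Bound on $E^*$

In Corollary 4.1 take $\alpha_2=\gamma_2=b:=1/(2(1+\rho)^2)$, all other coefficients zero, and $2R=H-b(1+\rho^2)>0$. The energy is $H-b\rho^2=H-x^2/2$.

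The right side of (9) equals $H-\frac b2\|q\|^2$, so (9) is Lemma D.2. The right side of (10) equals $\frac12(H-b\rho^2-bq_{11}^2)$. By Lemma D.1 with $q_0=\rho^2$, condition (10) holds if
$$b\rho^2+\max_u\Big\{bu^2-\tfrac12(u-\rho^2)^2\Big\}\le\log2-h(p).$$
The maximum is $b\rho^4/(1-2b)$. The left side therefore equals
$$\frac{\rho^2}2\Big(\frac1{(1+\rho)^2}+\frac\rho{2+\rho}\Big)\le\frac{\rho^2}2\Big(\frac1{(1+\rho)^2}+\frac{\rho(2+\rho)}{(1+\rho)^2}\Big)=\frac{\rho^2}2 .$$
Pinsker's inequality gives $\rho^2/2\le\log2-h(p)$, as required.

### D.2 Lower Bound on $E_{\rm CES}$

Condition on the time-sharing variable. Write $X_i=\mathsf EX_i+v_iS_i+N_i$ with $\mathsf E[N_i|S_i]=0$. The vectors $N_1,N_2$ are uncorrelated with each other and with $S$. Let $u=\max\{\langle v_1,v_2\rangle,0\}$, and let $\Sigma$ be the covariance matrix of $X_1+X_2$. Then
$$\operatorname{tr}\Sigma\le\mathsf E\|X_1\|^2+\mathsf E\|X_2\|^2+2\rho u,\qquad \Sigma\succeq\tfrac{1+\rho}2(v_1+v_2)(v_1+v_2)^{\mathsf T}.$$
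So $\Sigma$ has an eigenvalue of at least $2(1+\rho)u$. Since $\lambda-\log(1+\lambda)$ is nonnegative and increasing,
$$I(X_1,X_2;Y)\le\tfrac12\log\det(I+\Sigma)\le\tfrac12\sum_i\mathsf E\|X_i\|^2+\tfrac12\log\big(1+2(1+\rho)u\big)-u .$$

The last two terms are maximized at $u=x/2$, where they sum to $\frac12(\log\frac1{1-x}-x)$. Averaging over the time-sharing variable proves the bound on $E_{\rm CES}$. The strict inequality preceding it in the theorem holds because, for $0<x\le\frac12$,
$$\log\frac1{1-x}-x\le\frac{x^2}2+\frac{x^3}{3(1-x)}<x^2 .$$

### D.3 Proof that $E_{\rm low}<E^*$

Write $S_1,S_2$ as the outputs of independent binary symmetric channels with crossover probability $p_0=(1-\sqrt\rho)/2$ and a common uniform input $U$. By Remark C.1 and symmetrization, there is an optimal solution in Corollary 4.1 for which (10) also holds with $T=(S_2,U)$.

Put $E=E^*$ and $\tau=\sum_d\gamma_d\rho^d/E$. Condition (9) at $a=0$ gives $H\le E(1+\tau)$. Since $E<H$ by D.1, we have $\tau>0$, and some $\alpha_d$ is positive.

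Let $T$ be $S_2$ or $(S_2,U)$, so that $q_0$ is $\rho^2$ or $\rho$, respectively. Use the test channel $a_t=\sqrt t\,s_1$ with $t>0$, and call the resulting $q_{11}$ simply $q_t$. By Lemma 3.1 ii), $q_t$ is strictly increasing and
$$H(S|T)-\Lambda(a_t|T)=\tfrac12\int_0^t(q_t-q_u)\,du\le\tfrac t2(q_t-q_0).$$
By (10) and convexity of the powers, with $\beta=\sum_dd\,\alpha_dq_0^{d-1}>0$,
$$2\Lambda(a_t|T)\le E-\sum_d\alpha_dq_0^d-\beta(q_t-q_0).$$
Choosing $t<\beta$ gives $2H(S|T)<E-\sum_d\alpha_dq_0^d$.

Now $\sum_d\alpha_d\rho^d\ge\tau E$, and by Cauchy–Schwarz $\sum_d\alpha_d\rho^{2d}\ge\tau^2E$. The second and third conditions in (11) therefore hold strictly.

Also $\tau<\rho$. Otherwise all the energy would be in $\alpha_1$, and (10) with $a=\sqrt E\,s_1$ would give $H(S|V,S_2)\le0$, which is false. We can thus increase $\tau$ slightly and then decrease $E$ while preserving (11). ∎

## Appendix E: Proof of Theorem 4.5

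**Weak correlation.** Theorem 4.4 and (11) give $2h(p)\le E^*\le H-x^2/2$. Insert $h(p)=\log2-\rho^2/2+O(\rho^4)$.

**Strong correlation.** Write $h=h(p)$. The second condition in (11) implies $h\le E(1-\tau)$. Adding the first gives $E^*\ge\frac12\log2+h$.

For the upper bound, fix $\eta\in(0,1)$ and let $p\to0$. All error terms below are uniform in the test channel. Put $\ell=\log(1/p)$, so that $h\sim p\ell$, and let
$$k=\Big\lceil\frac{(1+2\eta)\ell}{\log2}\Big\rceil,\qquad \alpha=\frac H{1+\rho^k},\qquad t=\frac{(1+\eta)\ell}2 .$$
In Corollary 4.1 take $\alpha_k=\gamma_k=\alpha$, all other coefficients zero, and $R=\eta h$. Since $\rho^k=1-(2+o(1))pk$, the energy is
$$\alpha+2R=\tfrac12\log2+(1+3\eta+o(1))\,h .$$
As $\eta$ is arbitrary, it suffices to verify (9) and (10) for small $p$. Note that $\alpha k/t\ge(1+2\eta)/(1+\eta)>1$.

We first show that
$$\Lambda(a|T)\le o(h)+\tfrac t2\operatorname{mmse}(S_1+S_2|V,T). \tag{20}$$
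Guess $U_+=(S_1+S_2)/2$ from $2\sqrt t\,U_++Z$, using the thresholds $\pm\big(2\sqrt t-\sqrt{(2+\eta)\ell}\big)$. Given $U_+=\pm1$, the error probability is at most $p^{1+\eta/2}$. Given $U_+=0$, an event of probability $p$, it is $o(1)$. The total is $o(p)$, so by Fano's inequality the equivocation of $U_+$ is $o(h)$. Also $H(S|U_+)=p\log2=o(h)$. Now (2) gives (20).

For $T=S_2$ we have $q_{11}\ge\rho^2$. Hence
$$\alpha(1-q_{11}^k)\ge\alpha k\rho^{2k}(1-q_{11})\ge t(1-q_{11}),$$
and (10) follows from (20).

For (9), assume by symmetry that $q_{11}\ge q_{22}$, and put $\delta=1-q_{11}$. Then $|q_{ij}|\le q_{11}$, and the right side of (9) is
$$\Psi=\frac\alpha2\sum_{i,j}\big(c_{ij}^k-q_{ij}^k\big)+2\eta h\ \ge\ H-2\alpha q_{11}^k .$$

*Case 1: $\delta\le k^{-2}$.* Since $\mathsf E(S_1-S_2)^2=4p$, we have $q_{12}\ge q_{11}-2\sqrt p$. Also $q_{22}\ge q_{12}^2$. All $c_{ij}$ and $q_{ij}$ thus lie in $[1-o(1/k),1]$. With $M=c-q$, the mean value theorem gives $c_{ij}^k-q_{ij}^k=(1+o(1))kM_{ij}$.

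Let $\mu=\sum_{i,j}M_{ij}=\operatorname{mmse}(S_1+S_2|V)$. Then $\sum_{i,j}|M_{ij}|\le2\operatorname{tr}M\le\mu+4p$. Since $\alpha kp=O(h)$,
$$\Psi\ge\tfrac{\alpha k}2\big(\mu-o(1)(\mu+4p)\big)+2\eta h\ge\tfrac t2\mu+\eta h,$$
and (20) gives (9).

*Case 2: $\delta>k^{-2}$ and $q_{11}^k\ge\frac1{16}$.* Here $k\delta\le\log16$, so $1-q_{11}^k\ge1-e^{-k\delta}\ge k\delta/3$. Since $H\le2\alpha\le H+O(h)$, we get $\Psi\ge k\delta/5-O(h)$.

Apply (2) with $f=\sqrt u\,s_1$ and $u=2\log(1/\delta)$. The Bhattacharyya bound $H(S_1|\sqrt uS_1+Z)\le e^{-u/2}$ gives
$$\Lambda(a)\le h+\delta+\delta\log(1/\delta)\le h+\delta(1+2\log k).$$
Since $h=o(1/k)$ and $k\delta>1/k$, condition (9) follows.

*Case 3: $q_{11}^k<\frac1{16}$.* For small $p$ we have $2\alpha\le1$ and $k\ge4$, so $2\alpha q_{11}^k\le q_{11}^2/4$. Lemma D.1 with $q_0=0$ gives (9). ∎

## Appendix F: Proof of Theorem 4.6

Put $\gamma=1-6\sigma$. We compress a wideband code by a random projection.

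**Lemma F.1.** Let $X$ be finite-valued with $\|X\|^2\le\sigma m$, and let $b\sim\mathcal N(0,I/m)$ be independent of $X$. Then
$$I(X;\langle b,X\rangle+Z\,|\,b)\ge I\big(X;\sqrt{\gamma/m}\,X+Z\big).$$

*Proof.* For real $U$, Jensen's inequality gives $\mathsf E[\operatorname{Var}(U|V_t)^2]\le\mathsf E(U-\mathsf EU)^4$. By Lemma 3.1 ii),
$$I(U;U+Z)\ge\tfrac12\operatorname{Var}U-\tfrac14\mathsf E(U-\mathsf EU)^4 .$$
Apply this to $U=\langle b,X\rangle$ and average over $b$. With $\bar X=X-\mathsf EX$, which satisfies $\|\bar X\|^2\le4\sigma m$, the left side of the lemma is at least
$$\frac{\mathsf E\|\bar X\|^2}{2m}-\frac{3\,\mathsf E\|\bar X\|^4}{4m^2}\ge\frac{\gamma\,\mathsf E\|\bar X\|^2}{2m}.$$
The last expression is an upper bound on the right side of the lemma. ∎

Suppose that $\gamma\mathbf E\in\mathscr E$, and fix $\epsilon>0$. For arbitrarily large $n$ there are encoders with
$$\|X_i\|^2\le n(E_i+\epsilon)\ \text{ surely},\qquad H(S^n|\sqrt\gamma X+Z)\le n\epsilon .$$
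To obtain them, take encoders that meet these bounds with $\epsilon/2$ and with expected energies. Use them on many blocks, and let a sender transmit zero if its energy would exceed the bound. This event has vanishing probability, so it adds only $o(n)$ to the equivocation.

Let $m=\lceil n(\sum_i\sqrt{E_i+\epsilon})^2/\sigma\rceil$, so that $\|X\|^2\le\sigma m$. Let $A$ have $m$ independent rows distributed as $b$, and let Sender $i$ transmit $AX_i$.

Replace the $m$ channel outputs, one at a time, by observations $\sqrt{\gamma/m}\,X+Z$. This is the standard tensorization of the less-noisy order. At each step apply Lemma F.1 to the law of $X$ given the other observations and the other rows. By the chain rule, no step increases the mutual information. The $m$ replacements together are equivalent to $\sqrt\gamma X+Z$, so
$$H(S^n|AX+Z,A)\le n\epsilon .$$

By Markov's inequality, the equivocation given $A$ is at most $2n\epsilon$ with probability at least $\frac12$. The energy $\mathsf E[\|AX_i\|^2\,|\,A]$ has mean $\mathsf E\|X_i\|^2$ and variance at most $2(\mathsf E\|X_i\|^2)^2/m$. For large $n$, some fixed $A$ therefore gives equivocation at most $2n\epsilon$ and energies at most $n(E_i+2\epsilon)$. Since $m/n\to\kappa$ as $n\to\infty$ and then $\epsilon\to0$, Reduction 2.1 completes the proof. ∎
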